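\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\Pa}{\mathfrak P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bd}{\mathbf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfm}{\mathsf m}
\newcommand{\Ul}{\mathbf U_q(\mathbf L\mathfrak g)}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\vir}{\mathrm{vir}}
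\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vin}{in}
\DeclareMathOperator{\vout}{out}
\begin{document}

\title[Quiver varieties and quantum loop algebras]
{Quiver varieties and quantum loop algebras:\\
a short proof of Nakajima's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nakajima's theorem that the quantum loop
algebra of a symmetric Kac--Moody algebra maps to the equivariant
$K$-theory convolution algebra of quiver varieties. One smoothness lemma
replaces the transversality arguments and the reduction to rank one.
The same lemma gives the integral version of the theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathfrak g$ be the symmetric Kac--Moody algebra of a finite graph
without edge loops, and let $\Ul$ be its quantum loop algebra. Let
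$Z(\bw)$ be the Steinberg-type variety of the quiver varieties with
framing $\bw$. The main theorem of Nakajima's paper
\cite[Theorem~9.4.1]{Na2} says that explicit line bundles on Hecke
correspondences define an algebra homomorphism
\[
   \Ul\longrightarrow
   K^{G_\bw\times\C^*}(Z(\bw))\otimes_{\Z[q,q^{-1}]}\Q(q).
\]
His standard modules and character formulas are built on this map. For
partial flag varieties it had been found by Ginzburg and Vasserot
\cite{GV,Va}.

The proof in \cite[\S\S8, 10, 11]{Na2} has two parts. Relations between
different vertices rest on several transversality lemmas, some of them
taken from \cite{Na1}. Relations at one vertex are carried, through three
auxiliary families of varieties, to cotangent bundles of Grassmannians,
where the convolution algebra has a faithful polynomial representation.
This reduction to rank one is also the method of \cite{CKL,VV}. A second
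approach uses Hall algebras and gives an action on localized $K$-groups
of quiver varieties; see \cite{Ne2}. An action does not by itself give
relations in the convolution algebra, since it need not be faithful. A
third approach, due to Zhao \cite{Zh}, studies the commutator at one
vertex by derived blow-ups.

The purpose of this paper is to prove the theorem directly, for every
graph and with Nakajima's formulas. Two observations make the proof
short.

The first is geometric. Consider pairs $V^1\subset V^2$ of stable quiver
data such that all the maps of the quiver are zero on $V^2/V^1$. A few
lines show that these pairs form a smooth variety, whatever the dimension
vector of $V^2/V^1$. For $\alpha_k$ we get the Hecke correspondence. For
$\alpha_k+\alpha_l$ we get a variety which controls all four products
$e_kf_l$, $f_le_k$, $e_ke_l$, $e_le_k$. They are the four paths of
length two around a square, and we compare them by counting dimensions.

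The second is algebraic. The quadratic relation at one vertex needs no
geometric proof. Like the Serre relation, it follows from the other
relations and from integrability.

Several of the tools are borrowed. From Negu\c t's work on surfaces
\cite{Ne1} we take the two descriptions of a Hecke correspondence inside
projective bundles, and the device of finding a class supported on the
diagonal by applying it to $1$; see \cite{COZZ,BT} for critical
cohomology. The residue calculation that follows is Vasserot's \cite{Va}.
The way stability is used in our smoothness lemma comes from
\cite[\S10.3]{Na2}, and for $k=l$ our square is an open part of the
quadruple space studied in \cite{Ne1,Zh}. That integrability implies the
Serre relations is well known \cite[Appendix~B]{KMPY}, and it is used in
\cite[\S10.4]{Na2}, where the passage from the constant term to all modes
is credited to Grojnowski. Cautis and Licata \cite{CL} reduce the
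quadratic relation at one vertex to special modes, which they keep as an
axiom.

The paper is arranged as follows. In \S\ref{sec:alg} we define $\Ul$ and
remove two of its relations. In \S\ref{sec:quiver} we fix notation for
quiver varieties, and in \S\ref{sec:hecke} we prove the smoothness lemma.
Two general facts on convolution are given in \S\ref{sec:conv}. The
theorem is stated in \S\ref{sec:hom}, and its proof is completed in
\S\ref{sec:rel1} and \S\ref{sec:rel2}. In \S\ref{sec:int} we add the
integral version \cite[Theorem~12.2.1]{Na2}. Only definitions are taken
from \cite{Na2}. Beyond them we use the construction of quiver varieties,
standard $K$-theory, and the finite dimensional representations of
$\mathbf U_q(\mathfrak{sl}_2)$.

\tableofcontents

\section{Quantum loop algebra}\label{sec:alg}

\subsection{Definition}

Fix a finite graph without edge loops. Let $I$ be its set of vertices,
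$H$ its set of oriented edges, and $\Omega\subset H$ an orientation. Put
\[
  o_{kl}=\#\{h\in\Omega\mid \vin(h)=k,\ \vout(h)=l\},\qquad
  b_{kl}=o_{kl}+o_{lk},\qquad c_{kl}=2\delta_{kl}-b_{kl}.
\]
Let $P$ be a weight lattice for the Cartan matrix $(c_{kl})$, with simple
roots $\alpha_k$, fundamental weights $\Lambda_k$ and simple coroots
$h_k\in P^*$. Write $[n]=(q^n-q^{-n})/(q-q^{-1})$.

The $\Q(q)$-algebra $\Ul$ has generators $q^h$, $h_{k,m}$, $e_{k,r}$,
$f_{k,r}$, where $h\in P^*$, $k\in I$, $m\in\Z\setminus\{0\}$ and
$r\in\Z$. Put
\begin{gather*}
  x^+_k(z)=\sum_r e_{k,r}z^{-r},\qquad x^-_k(z)=\sum_r f_{k,r}z^{-r},\\
  \psi_k^\pm(z)=\sum_r\psi^\pm_{k,r}z^{-r}
  =q^{\pm h_k}\exp\Bigl(\pm(q-q^{-1})\sum_{m>0}h_{k,\pm m}z^{\mp m}\Bigr).
\end{gather*}
The relations are the following. In (R4) and (R6) we assume $k\ne l$ and
put $b=b_{kl}$.
{\allowdisplaybreaks
\begin{gather}
  q^0=1,\qquad q^hq^{h'}=q^{h+h'},\qquad
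  \text{all $q^h$ and $h_{k,m}$ commute},\tag{R1}\\
  q^hx_l^\pm(z)q^{-h}=q^{\pm\langle h,\alpha_l\rangle}x_l^\pm(z),\qquad
  [h_{k,m},x_l^\pm(z)]=\pm\frac{[mc_{kl}]}{m}z^mx_l^\pm(z),\tag{R2}\\
  [e_{k,r},f_{l,s}]=\delta_{kl}
  \frac{\psi^+_{k,r+s}-\psi^-_{k,r+s}}{q-q^{-1}},\tag{R3}\\
  \prod_{p=1}^b(z-q^{\pm(b-2p)}w)\,x_k^\pm(z)x_l^\pm(w)
  =\prod_{p=1}^b(q^{\pm(b-2p)}z-w)\,x_l^\pm(w)x_k^\pm(z),\tag{R4}\\
  (z-q^{\pm2}w)\,x_k^\pm(z)x_k^\pm(w)
  =(q^{\pm2}z-w)\,x_k^\pm(w)x_k^\pm(z),\tag{R5}\\
  \operatorname{Sym}\sum_{p=0}^{b+1}(-1)^p
  \begin{bmatrix}b+1\\p\end{bmatrix}
  x_k^\pm(z_1)\cdots x_k^\pm(z_p)\,x_l^\pm(w)\,
  x_k^\pm(z_{p+1})\cdots x_k^\pm(z_{b+1})=0.\tag{R6}
\end{gather}}%
Here $\operatorname{Sym}$ is the sum over the permutations of
$z_1,\dots,z_{b+1}$. Exponentiating (R2) gives the relation between
$\psi_k^\pm$ and $x_l^\pm$ in the form used in \cite[\S1.2]{Na2}.

\subsection{Two relations are automatic}

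\begin{Proposition}\label{prop:alg}
Suppose that operators on a $\Q(q)$-vector space $M$ satisfy
\textup{(R1)--(R3)}. Assume that $M$ is the direct sum of its weight
spaces and that all $e_{k,0}$, $f_{k,0}$ are locally nilpotent. Then
\textup{(R5)} and \textup{(R6)} hold.
\end{Proposition}

\begin{proof}
The substitution $e_{k,r}\leftrightarrow f_{k,-r}$,
$h_{k,m}\mapsto-h_{k,-m}$, $q^h\mapsto q^{-h}$ preserves the hypotheses
and exchanges the two signs in (R5), (R6). So we treat the sign $+$. Fix
$k$ and put $e=e_{k,0}$, $f=f_{k,0}$, $\kappa=q^{h_k}$.

{\bf Step 1}. \emph{An operator $\Theta$ with $[\Theta,f]=0$ and
$\kappa\Theta\kappa^{-1}=q^d\Theta$ for some $d>0$ is zero.}
Indeed, $M$ is a direct sum of finite dimensional simple modules over the
algebra $\mathbf U_q(\mathfrak{sl}_2)$ generated by $e,f,\kappa^{\pm1}$
\cite[Chapter~2]{Ja}. Let $\xi$ be a highest weight vector of weight $n$.
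Then $f^{n+1}\Theta\xi=\Theta f^{n+1}\xi=0$. But $f^{n+1}$ is injective
on vectors of weight $n+d$. Hence $\Theta$ kills $\xi$ and all the
$f^p\xi$, and such vectors span $M$.

{\bf Step 2}. Take $\Theta=e_{k,1}e-q^2ee_{k,1}$. By (R3),
$[e_{k,1},f]=\kappa h_{k,1}$. Therefore
\[
  [\Theta,f]=\kappa[h_{k,1},e]+\bigl(e_{k,1}[e,f]-q^2[e,f]e_{k,1}\bigr)
  =[2]\kappa e_{k,1}-[2]\kappa e_{k,1}=0.
\]
Step 1, with $d=4$, gives $\Theta=0$. This is the constant term of (R5).

Next put $y_0=e_{l,s}$ and $y_{n+1}=ey_n-q^{2n-b}y_ne$. We have
$[y_0,f]=0$ and $\kappa y_n\kappa^{-1}=q^{2n-b}y_n$. Induction on $n$,
using $[n][n-1-b]+[2n-b]=[n+1][n-b]$, gives
\[
  [y_n,f]=[n][n-1-b]\,y_{n-1}\kappa^{-1}.
\]
Step 1, with $d=b+2$, gives $y_{b+1}=0$. By the $q$-binomial theorem,
this says that the coefficient of $z_1^0\cdots z_{b+1}^0w^{-s}$ in (R6)
vanishes.

{\bf Step 3}. Let $S$ be the left side of (R6). It is symmetric in the
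$z_a$. For a symmetric Laurent polynomial $g$ in these variables, let
$S(g,s)$ be the constant term of $g\,w^sS$. By (R2),
\[
  [h_{k,m},S(g,s)]
  =\frac{[2m]}{m}S\Bigl(g\sum_az_a^m,\ s\Bigr)-\frac{[mb]}{m}S(g,s+m).
\]
Consider the space of those $g$ with $S(g,s)=0$ for all $s$. It contains
$1$ by Step 2, and it is stable under multiplication by $\sum_az_a^m$ for
every $m\neq0$. These power sums generate the algebra of symmetric
Laurent polynomials, so $S=0$. The difference of the two sides of (R5) is
symmetric in $z,w$, and the same argument, without the term involving
$s$, shows that it is zero.
\end{proof}

\section{Quiver variety}\label{sec:quiver}

\subsection{Notation}

Fix an $I$-graded vector space $W$ of dimension $\bw$. We identify
dimension vectors with weights by $\bw=\sum w_k\Lambda_k$ and
$\bv=\sum v_k\alpha_k$. For graded spaces $V$, $V'$ put
\[
  \mathrm L(V,V')=\bigoplus_{k}\Hom(V_k,V'_k),\qquad
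  \mathrm E(V,V')=\bigoplus_{h\in H}\Hom(V_{\vout(h)},V'_{\vin(h)}).
\]
Fix $\varepsilon\colon H\to\C^*$ with
$\varepsilon(\bar h)=-\varepsilon(h)$, where $\bar h$ is the reverse of
$h$. A \emph{datum} on $V$ is a triple
$(B,i,j)\in\mathrm E(V,V)\oplus\mathrm L(W,V)\oplus\mathrm L(V,W)$ with
\[
  \mu_k(B,i,j):=\sum_{\vin(h)=k}\varepsilon(h)B_hB_{\bar h}+i_kj_k=0
  \qquad(k\in I).
\]
It is \emph{stable} if $\Ker j$ contains no nonzero $B$-invariant graded
subspace. We often denote a datum by its space $V$.

We recall the construction of quiver varieties from \cite[\S3]{Na1}. The
scheme of stable data on $V$ is a principal $\prod\GL(V_k)$-bundle over a
nonsingular quasi-projective variety $\M(\bv)$, where $\bv=\dim V$. Thus
$\M(\bv)$ classifies families of stable data. It is empty or of pure
dimension
\begin{equation}\label{eq:dim}
  \sfm(\bv)=2\sum_kv_kw_k-\sum_{k,l}c_{kl}v_kv_l,
\end{equation}
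and it is projective over the affine quotient $\M_0(\bv)$ of the scheme
of all data.

The coordinate ring of $\M_0(\bv)$ is generated by the traces of $B$
along cycles and the matrix entries of the maps $jB_{h_1}\cdots B_{h_n}i$
\cite[Theorem~1.3]{Lu}. Let
$Z(\bv,\bv')\subset\M(\bv)\times\M(\bv')$ be the set of pairs on which
all these functions agree. It is proper over each factor. The disjoint
union of the $Z(\bv,\bv')$ is $Z(\bw)$.

\subsection{Tautological bundles}

The group $G=G_\bw\times\C^*$, where $G_\bw=\prod\GL(W_k)$, acts as in
\cite[\S2.7]{Na2}. The first factor acts through $W$. An element
$t\in\C^*$ multiplies $i$ and $j$ by $t$. If $h_1,\dots,h_b$ are the
edges joining two given vertices, all taken in one direction, then $t$
multiplies $B_{h_p}$ by $t^{b+2-2p}$ and $B_{\bar h_p}$ by $t^{2p-b}$.
We write $q$ for the standard character of $\C^*$.

On $\M(\bv)$ we have equivariant bundles $V_k$, $W_k$, and an equivariant
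complex
\[
  E_k:=q^{-1}V_k\xrightarrow{\ \sigma_k\ }
  U_k:=W_k\oplus\bigoplus_l[b_{kl}]V_l
  \xrightarrow{\ \tau_k\ }q^2E_k.
\]
The components of $\sigma_k$ are $j_k$ and the $B_{\bar h}$, and those of
$\tau_k$ are $i_k$ and the $\varepsilon(h)B_h$, for $\vin(h)=k$. Thus
$\tau_k\sigma_k=\mu_k$. The kernel of $\sigma_k$ at a point is a
$B$-invariant subspace of $\Ker j$, so it is zero. We regard $E_k$ as a
subbundle of $U_k$ and put
\[
  Q_k=U_k/E_k,\qquad C_k=q^{-1}Q_k-qE_k.
\]
Then $\tau_k$ induces a map $Q_k\to q^2E_k$, and the virtual bundle $C_k$
has rank $\langle h_k,\bw-\bv\rangle$. Note that $U_k$ does not involve
$V_k$.

\section{Hecke correspondence}\label{sec:hecke}

\subsection{Smoothness}

Let $\bv^2=\bv^1+\bd$ with all $d_k\ge0$. Let $\Pa(\bv^1,\bv^2)$ be the
scheme classifying stable data $V^2$ of dimension $\bv^2$ together with a
graded subspace $V^1$ of dimension $\bv^1$ such that
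\[
   B(V^2)\subset V^1,\qquad i(W)\subset V^1.
\]
Then $V^1$ is itself a stable datum. Superscripts on $E_k$, $U_k$, $Q_k$,
$\sigma_k$, $\tau_k$ show to which datum they belong.

\begin{Lemma}\label{lem:main}
\textup{(1)} As a scheme over $\M(\bv^2)$, $\Pa(\bv^1,\bv^2)$ classifies
quotients $E_k^2\to T_k$ of rank $d_k$ \textup($k\in I$\textup) such that
the composites $Q_k^2\to q^2E^2_k\to q^2T_k$ vanish.

\textup{(2)} As a scheme over $\M(\bv^1)$, it classifies subbundles
$T_k\subset Q_k^1$ of rank $d_k$ \textup($k\in I$\textup) such that the
composites $T_k\to Q^1_k\to q^2E_k^1$ vanish. In both descriptions
$T_k=E_k^2/E_k^1$.

\textup{(3)} It is nonsingular, and it is empty or of pure dimension
\[
  \frac12\Bigl(\sfm(\bv^1)+\sfm(\bv^2)-\sum_{k,l}b_{kl}d_kd_l\Bigr).
\]
\end{Lemma}

\begin{proof}
(1) is the definition.

(2) Given $V^1\subset V^2$, the map $\sigma_k^2$ embeds $E_k^2$ in
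$U_k^1$, and $\tau_k^1\sigma_k^2=0$. This gives $T_k$. Conversely, given
the $T_k$, let $E_k^2\subset U_k^1$ be their preimages, and put
$V_k^2=qE_k^2$. The components of these inclusions extend $B$ and $j$ to
maps $V^2\to V^1$ and $V^2\to W$. We keep $i$. The equation $\mu_k=0$
holds because $\tau_k^1$ kills $E_k^2$. A $B$-invariant subspace of
$\Ker j$ meets the stable datum $V^1$ in zero. Hence it is killed by $B$
as well as by $j$, and so it is zero. The two constructions are inverse
to each other, and both make sense in families.

(3) Fix vector spaces $V^1\subset V^2$, and let
$\Pi\subset\prod\GL(V_k^2)$ be the stabilizer of $V^1$. The scheme of
stable zeros of
\[
  \mu\colon\mathrm E(V^2,V^1)\oplus\mathrm L(W,V^1)\oplus\mathrm L(V^2,W)
  \longrightarrow\mathrm L(V^2,V^1)
\]
is a principal $\Pi$-bundle over $\Pa(\bv^1,\bv^2)$. At a stable zero,
suppose that $\zeta\in\mathrm L(V^1,V^2)$ is orthogonal to the image of
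$d\mu$ for the trace pairing. Varying $i$ gives $j\zeta=0$, and varying
$B$ gives $B\zeta=\zeta B|_{V^1}$. So the image of $\zeta$ is a
$B$-invariant subspace of $\Ker j$, and $\zeta=0$. Thus $d\mu$ is
surjective, and $\Pa(\bv^1,\bv^2)$ is nonsingular. Since
$\dim\Pi=\sum_k(v_k^1v_k^2+d_k^2)$, its dimension is
\[
  \sum_{k,l}b_{kl}v_k^1v_l^2+\sum_k\bigl(w_k(v_k^1+v_k^2)
  -2v_k^1v_k^2-d_k^2\bigr).
\]
By \eqref{eq:dim} this is the stated number.
\end{proof}

The map $\Pa(\bv^1,\bv^2)\to\M(\bv^1)\times\M(\bv^2)$ is proper by (1),
and its image lies in $Z(\bv^1,\bv^2)$. By stability, the maps
$jB_{h_1}\cdots B_{h_n}$ together embed $V^2$ in a sum of copies of $W$,
also in families. So the two data determine the inclusion $V^1\to V^2$.
Our map is therefore a proper monomorphism, that is, a closed embedding.

\subsection{One vertex}\label{subsec:one}

Take $\bv^1=\bv$ and $\bd=d\alpha_k$, and put $n=v_k$, $N=\rank U_k$.
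By \eqref{eq:dim} and Lemma~\ref{lem:main}(3),
\[
  \dim\Pa(\bv,\bv+d\alpha_k)
  =\sfm(\bv)+d(N-n-d)-dn
  =\sfm(\bv+d\alpha_k)+dn-d(N-n-d).
\]
Hence the equations in parts (1) and (2) of the lemma are \emph{regular}
sections, of $q^2\Hom(Q_k^2,T_k)$ and of $q^2\Hom(T_k,E_k^1)$, on the
respective Grassmann bundles.

For $d=1$ we get the \emph{Hecke correspondence}
$\Pa_k(\bv)=\Pa(\bv,\bv+\alpha_k)$. As there are no edge loops, it is the
variety used in \cite[\S5.1]{Na2}. We write $L$ for the line bundle $T_k$
on it.

\section{Convolution}\label{sec:conv}

\subsection{The algebra}\label{subsec:algebra}

We write $K(X)$ for the Grothendieck group of $G$-equivariant coherent
sheaves on $X$. It depends only on the reduced scheme. Let $K(Z(\bw))$ be
the set of matrices with $(\bv,\bv')$-entry in $K(Z(\bv,\bv'))$, having
finitely many nonzero entries in each row and column. It is an algebra
under convolution, and it acts on $\bigoplus_\bv K(\M(\bv))$
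\cite[\S5.2]{CG}. We put
\[
   \cA=K(Z(\bw))\otimes_{\Z[q,q^{-1}]}\Q(q),
\]
where scalars are extended entry by entry. In type $ADE$ there are only
finitely many entries. In general this is the sense in which the theorem
is proved in \cite{Na2}: the Serre relations are deduced there from local
nilpotency too, and that step divides by quantum integers which depend on
the entry.

\subsection{Counting dimensions}

Let $\Pa\subset Z(\bv,\bv')$ and $\Pa'\subset Z(\bv',\bv'')$ be
nonsingular invariant closed subvarieties of pure dimension. Put
\[
  X=\Pa\times_{\M(\bv')}\Pa',\qquad
  [X]^\vir=\sum_p(-1)^p\,\mathcal Tor_p^{\M(\bv')}(\cO_\Pa,\cO_{\Pa'})
  \in K(X).
\]
The convolution of a line bundle $\mathcal L$ on $\Pa$ with a line bundle
$\mathcal L'$ on $\Pa'$ is the push-forward of
$\mathcal L\otimes\mathcal L'\otimes[X]^\vir$ to $Z(\bv,\bv'')$. We call
$\dim\Pa+\dim\Pa'-\sfm(\bv')$ the \emph{expected dimension} of $X$.

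\begin{Lemma}\label{lem:koszul}
Let $s$ be an invariant section of an equivariant vector bundle $\cN$ on
$X$, with zero scheme $Y$. If $\dim Y+\rank\cN$ is at most the expected
dimension of $X$, then
\[
   \Wedge_{-1}\cN^*\otimes[X]^\vir=[\cO_Y]\quad\text{in }K(X).
\]
The case $\cN=0$ is allowed, and $X$ may be replaced by an invariant open
subset.
\end{Lemma}

\begin{proof}
Locally $X$ is cut out of the nonsingular variety $\Pa\times\Pa'$ by
$\sfm(\bv')$ equations, whose Koszul homology sheaves are the
$\mathcal Tor_p$. At a point of $Y$, append to them lifts of the
components of $s$. The resulting sequence is regular, by the assumption
on $\dim Y$. So near $Y$ the higher $\mathcal Tor_p$ vanish and the
Koszul complex of $s$ resolves $\cO_Y$. Away from $Y$ this complex is
locally split exact. Hence it resolves $\cO_Y$ on all of $X$, and its
tensor product with any higher $\mathcal Tor_p$ is exact.
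\end{proof}

\subsection{Projective bundles}

Let $\mathcal V$ be a vector bundle with $K$-theoretic Chern roots $t_a$,
and let $L$ be the tautological line on the bundle of lines in
$\mathcal V$. Let $g$ be a Laurent polynomial in $L$ and in the Chern
roots of $\mathcal V/L$, symmetric in the latter, with coefficients from
the base. By the Weyl character formula, the push-forward of $g$ to the
base is
\begin{equation}\label{eq:proj}
   \sum_a\frac{g|_{L=t_a}}{\prod_{u\ne a}(1-t_a/t_u)}.
\end{equation}
This sum is a symmetric Laurent polynomial in the $t_a$, to be evaluated
on $\mathcal V$; no localization is involved. For the bundle of quotient
lines, replace $t_a/t_u$ by $t_u/t_a$.

\section{A homomorphism $\Ul\to\cA$}\label{sec:hom}

\subsection{Images of the generators}

Let $\Delta$ be the diagonal embedding of $\M(\bv)$, and let $\Psi^m$ be
the $m$th Adams operation. Set
\begin{equation}\label{eq:defH}
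  q^h\longmapsto\sum_\bv q^{\langle h,\bw-\bv\rangle}\Delta_*\cO,\qquad
  h_{k,m}\longmapsto\frac{[m]}{m}\sum_\bv\Delta_*\Psi^m(C_k).
\end{equation}
Equivalently, the series
$p_k^\pm(z)=\exp(-\sum_{m>0}h_{k,\pm m}z^{\mp m}/[m])$ go to
$\Wedge_{-1/z}C_k$ and $\Wedge_{-z}C_k^*$. The series $\psi_k^\pm(z)$ go
to the expansions at $z=\infty$ and at $z=0$ of
\begin{equation}\label{eq:psi}
   \psi_k(z)=q^{\rank C_k}\,
   \frac{\Wedge_{-1/(qz)}C_k}{\Wedge_{-q/z}C_k}.
\end{equation}

On $\Pa_k(\bv)$ let $E_k$, $Q_k$ be the bundles pulled back from
$\M(\bv)$, so that $Q_k/L$ is pulled back from $\M(\bv+\alpha_k)$. Define
two line bundles with signs:
\begin{equation}\label{eq:twist}
\begin{split}
  \cE&=(-1)^{v_k+1+\sum_lo_{lk}v_l}\;L^{-v_k-1}\,
       \det(q^{-1}Q_k/L)^{-1},\\
  \cF&=(-1)^{v_k+w_k+\sum_lo_{kl}v_l}\;L^{\rank Q_k}\,\det(qE_k).
\end{split}
\end{equation}
Set
\begin{equation}\label{eq:defEF}
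  e_{k,r}\longmapsto\sum_\bv[L^r\cE],\qquad
  f_{k,r}\longmapsto\sum_\bv[L^r\cF].
\end{equation}
The summands of $e_{k,r}$ lie in $K(Z(\bv,\bv+\alpha_k))$. Those of
$f_{k,r}$ are placed in $K(Z(\bv+\alpha_k,\bv))$ by exchanging the
factors. These are the assignments of \cite[\S\S9.2--9.3]{Na2}, written
in terms of the smaller dimension vector.

\subsection{The theorem}

\begin{Theorem}[Nakajima]\label{thm:main}
For every finite graph without edge loops and every $\bw$, the formulas
\eqref{eq:defH} and \eqref{eq:defEF} define a homomorphism of
$\Q(q)$-algebras $\Ul\to\cA$.
\end{Theorem}

Convolution with $\Delta_*\gamma$ on the left or on the right is the
tensor product with the pull-back of $\gamma$ from the first or the
second factor. This gives (R1). On $\Pa_l(\bv)$, the class $C_k$ of the
smaller datum minus that of the larger is $[c_{kl}]L$. Since
$[m]\Psi^m([c_{kl}]L)=[mc_{kl}]L^m$, this gives (R2).

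The algebra $\cA$ acts faithfully, by left multiplication, on
$\bigoplus_{\bv,\bv'}K(Z(\bv,\bv'))\otimes\Q(q)$, and the
$(\bv,\bv')$-summand has weight $\bw-\bv$. The variety $\M(\bv)$ is empty
unless $0\le v_k\le\rank U_k$, and $\rank U_k$ does not depend on $v_k$.
So $e_{k,0}$ and $f_{k,0}$ act locally nilpotently. By
Proposition~\ref{prop:alg}, it remains to prove (R3) and (R4).

\section{Relations (I)}\label{sec:rel1}

\subsection{The square}

Fix $k,l\in I$, possibly equal, and put $b=b_{kl}$. Consider the square
of dimension vectors
\[
\begin{CD}
  \bv^2=\bv^0+\alpha_l @>k>> \bv^3=\bv^0+\alpha_k+\alpha_l\\
  @AlAA @AAlA\\
  \bv^0 @>k>> \bv^1=\bv^0+\alpha_k.
\end{CD}
\]
Each side carries a Hecke correspondence. For $a=0,1,2,3$, let $X_a$ be
the fiber product over $\M(\bv^a)$ of the two correspondences that meet
at the corner $a$. Write $\sfm_a=\sfm(\bv^a)$. By
Lemma~\ref{lem:main}(3), the expected dimension of $X_0$ and $X_3$ is
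$\frac12(\sfm_1+\sfm_2)$, and that of $X_1$ and $X_2$ is
$\frac12(\sfm_0+\sfm_3)$.

Let $Y$ be the scheme of points $V^0\subset V^3$ of $\Pa(\bv^0,\bv^3)$
together with intermediate graded subspaces $V^1$, $V^2$ of dimensions
$\bv^1$, $\bv^2$ such that $V^3/V^0=V^1/V^0\oplus V^2/V^0$. It maps to
each $X_a$, and it carries the line bundles
\[
  L=q^{-1}V^1/V^0=q^{-1}V^3/V^2,\qquad L'=q^{-1}V^2/V^0=q^{-1}V^3/V^1.
\]

\begin{Lemma}\label{lem:square}
\textup{(1)} $Y$ is empty or has dimension
$\frac12(\sfm_0+\sfm_3)+c_{kl}=\frac12(\sfm_1+\sfm_2)$.

\textup{(2)} If $k\ne l$, then $X_0=Y=X_3$. If $k=l$, then $Y$ is an open
subscheme of both $X_0$ and $X_3$, and the complements map to the
diagonal of $\M(\bv^1)\times\M(\bv^2)$.

\textup{(3)} If $k\ne l$, then $Y$ is the zero scheme of an invariant
section of $q[b]\Hom(L',L)$ on $X_1$, and of $q[b]\Hom(L,L')$ on $X_2$.
\end{Lemma}

\begin{proof}
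(1) If $k\ne l$, then $Y=\Pa(\bv^0,\bv^3)$. If $k=l$, then $Y$ is the
bundle over $\Pa(\bv^0,\bv^3)$ of pairs of distinct lines in a plane.
Apply Lemma~\ref{lem:main}(3) and \eqref{eq:dim}.

(2) In parts (1) and (2) of Lemma~\ref{lem:main}, the choices at
different vertices are independent. This settles the case $k\ne l$. Let
$k=l$. Then $X_0$ classifies pairs of lines in $Q_k^0$ killed by
$\tau_k$. Where the lines are distinct they span a plane killed by
$\tau_k$, and by Lemma~\ref{lem:main}(2) this open subscheme is $Y$.
Likewise $X_3$ classifies pairs of hyperplanes in $V_k^3$ containing the
image of $\tau_k$. Where they are distinct we take their intersection,
and obtain $Y$ again. Where the lines or the hyperplanes coincide, the
data $V^1$ and $V^2$ are the same.

(3) The scheme $X_1$ classifies chains $V^0\subset V^1\subset V^3$ with
$B(V^3)\subset V^1$ and $B(V^1)+i(W)\subset V^0$. The further condition
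$B(V^3)\subset V^0$ is the vanishing of the $b$ maps
$V^3_l/V^1_l\to V_k^1/V_k^0$ induced by $B$. Their weights are those of
$q[b]$. The case of $X_2$ is symmetric.
\end{proof}

We label the line bundles \eqref{eq:twist} by the sides of the square,
and compare them in the ring of vector bundles on $Y$. Pass from the side
$01$ to the side $23$. If $k\ne l$, then $v_l$ increases by $1$ and $Q_k$
gains $q[b]L'$. If $k=l$, then $v_k$ increases by $1$, $E_k$ gains $L'$,
and $Q_k$ loses $L'$. Hence
\[
\begin{array}{lll}
  \cE_{23}/\cE_{01}=(-1)^{o_{lk}}(L')^{-b},\quad&
  \cF_{23}/\cF_{01}=(-1)^{o_{kl}}L^{b}\quad&\text{if }k\ne l,\\[4pt]
  \cE_{23}/\cE_{01}=-q^{-1}L'/L,&
  \cF_{23}/\cF_{01}=-qL'/L&\text{if }k=l.
\end{array}
\]
Exchanging $(k,L)$ with $(l,L')$ gives $\cE_{13}/\cE_{02}$ and
$\cF_{13}/\cF_{02}$. We find
\begin{gather}
  \cE_{23}\cF_{13}=\cE_{01}\cF_{02}\qquad\text{for all }k,l,
  \label{eq:tw1}\\
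  \frac{\cE_{01}\cE_{13}}{\cE_{02}\cE_{23}}
  =\frac{\cF_{01}\cF_{13}}{\cF_{02}\cF_{23}}=(-L'/L)^b
  \qquad\text{for }k\ne l.\label{eq:tw2}
\end{gather}

\subsection{Relation (R3) away from the diagonal}\label{subsec:offdiag}

The $(\bv^2,\bv^1)$-entries of $e_{k,r}f_{l,s}$ and $f_{l,s}e_{k,r}$ are
the push-forwards of
\[
   L^r(L')^s\cE_{23}\cF_{13}\otimes[X_3]^\vir\quad\text{and}\quad
   L^r(L')^s\cE_{01}\cF_{02}\otimes[X_0]^\vir.
\]
By Lemma~\ref{lem:square}(1),(2), $Y$ is an open subscheme of $X_3$ and
of $X_0$ of the expected dimension. By Lemma~\ref{lem:koszul} with
$\cN=0$, both virtual classes restrict to $[\cO_Y]$. By \eqref{eq:tw1},
the two displayed classes agree on $Y$.

For $k\ne l$ this proves (R3). For $k=l$ it shows that
$[e_{k,r},f_{k,s}]$ restricts to zero on the complement of the diagonal.
By the localization sequence of $K$-theory, its $(\bv,\bv)$-entry is
$\Delta_*\gamma$ for some $\gamma\in K(\M(\bv))$. We compute $\gamma$ in
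\S\ref{sec:rel2}.

\subsection{Relation (R4)}

Let $k\ne l$. Let $P_1$ and $P_2$ be the $(\bv^0,\bv^3)$-entries of
$x_k^+(z)x_l^+(w)$ and $x_l^+(w)x_k^+(z)$. They are push-forwards from
$X_1$ and $X_2$. Both contain the factor
$\sum_{r,s}(L/z)^r(L'/w)^s$, on which $L$ and $L'$ act as $z$ and $w$.

By Lemma~\ref{lem:square}(1),(3), Lemma~\ref{lem:koszul} applies to $Y$
inside $X_1$ and inside $X_2$. It gives
\[
  \prod_{p=1}^b\Bigl(1-q^{b-2p}\frac{L'}{L}\Bigr)[X_1]^\vir=[\cO_Y],
  \qquad
  \prod_{p=1}^b\Bigl(1-q^{b-2p}\frac{L}{L'}\Bigr)[X_2]^\vir=[\cO_Y].
\]
Together with \eqref{eq:tw2}, this yields
\[
  \prod_{p=1}^b\Bigl(1-q^{b-2p}\frac wz\Bigr)P_1
  =\Bigl(-\frac wz\Bigr)^b\prod_{p=1}^b\Bigl(1-q^{b-2p}\frac zw\Bigr)P_2,
\]
that is, $\prod_p(z-q^{b-2p}w)P_1=\prod_p(q^{b-2p}z-w)P_2$. This is (R4)
with the sign $+$.

The same identity holds, with the same proof, for the
$(\bv^3,\bv^0)$-entries $P_1$ of $x_l^-(w)x_k^-(z)$ and $P_2$ of
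$x_k^-(z)x_l^-(w)$. Dividing the $p$th factor on each side by $q^{b-2p}$
gives (R4) with the sign $-$.

\section{Relations (II)}\label{sec:rel2}

\subsection{Action on tautological classes}

Fix $k$ and the $v_l$ with $l\ne k$, and put $N=\rank U_k$. Take
variables $t_1,\dots,t_N$. Let $g$ be a Laurent polynomial which is
symmetric in its first $n$ arguments and in its last $N-n$ arguments. It
defines a class on the variety $\M(\bv)$ with $v_k=n$, by substituting
the Chern roots of $E_k$ for the first group and those of $Q_k$ for the
second. For $J\subset\{1,\dots,N\}$ with $|J|=n$, let $g(J)$ be the value
of $g$ when the $t_u$ with $u\in J$ form the first group and the other
$t_u$ form the second.

By \S\ref{subsec:one}, $\Pa_k(\bv)$ is the zero scheme of a regular
section on a projective bundle over either factor. We resolve its
structure sheaf by the Koszul complex and apply \eqref{eq:proj}. This
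shows that $e_{k,r}$ and $f_{k,s}$ preserve the classes just described,
and act on them by
\begin{align*}
  (e_{k,r}g)(J)&=\sum_{a\notin J}t_a^r\,\sfe(J,a)\,g(J\cup a),\\
  (f_{k,s}g)(J)&=\sum_{a\in J}t_a^s\,\sff(J\setminus a,a)\,g(J\setminus a).
\end{align*}
Here, for a partition $\{1,\dots,N\}=J\sqcup\{a\}\sqcup J'$,
\begin{align*}
  \sfe(J,a)&=\cE\,
    \frac{\prod_{u\in J}(1-q^{-2}t_a/t_u)}{\prod_{u\in J'}(1-t_a/t_u)}
   =\frac{\eta}{t_a}\prod_{u\in J}\frac{q^{-2}t_a-t_u}{t_at_u}
    \prod_{u\in J'}\frac{q}{t_u-t_a},\\
  \sff(J,a)&=\cF\,
    \frac{\prod_{u\in J'}(1-q^{-2}t_u/t_a)}{\prod_{u\in J}(1-t_u/t_a)}
   =\eta'\,t_a\prod_{u\in J}\frac{qt_at_u}{t_u-t_a}
    \prod_{u\in J'}(t_a-q^{-2}t_u).
\end{align*}
The signs $\eta=(-1)^{1+\sum_lo_{lk}v_l}$ and
$\eta'=(-1)^{w_k+\sum_lo_{kl}v_l}$ do not depend on $v_k$, and
$\eta\eta'=(-1)^{N-1}$.

\subsection{Relation (R3) on the diagonal}

The class $\gamma$ of \S\ref{subsec:offdiag} is obtained by applying
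$\Delta_*\gamma$ to $1=[\cO_{\M(\bv)}]$. So it is represented by the
Laurent polynomial $e_{k,r}f_{k,s}1-f_{k,s}e_{k,r}1$, which we evaluate
at $J$. Each product is a double sum. Let $a$ be the index belonging to
$e_{k,r}$, and $a'$ the index belonging to $f_{k,s}$.

In both sums, the terms with $a\ne a'$ are indexed by $a\notin J$ and
$a'\in J$. They cancel, because for $J_0=J\setminus a'$ we have
\[
  \frac{\sfe(J_0\cup a',a)}{\sfe(J_0,a)}
  =\frac{(q^{-2}t_a-t_{a'})(t_{a'}-t_a)}{qt_at_{a'}}
  =\frac{\sff(J_0,a')}{\sff(J_0\cup a,a')}.
\]
The terms with $a=a'$ leave
\[
  \gamma=\sum_{a\notin J}t_a^{r+s}R_a-\sum_{a\in J}t_a^{r+s}R_a,
\]
where
\[
  R_a=\sfe(J\setminus a,a)\,\sff(J\setminus a,a)
  =\prod_{u\in J,\ u\ne a}\frac{q^{-1}t_a-qt_u}{t_a-t_u}
   \prod_{u\notin J,\ u\ne a}\frac{qt_a-q^{-1}t_u}{t_a-t_u}.
\]
On the other hand, \eqref{eq:psi} reads
\[
  \psi_k(z)=\prod_{u\in J}\frac{q^{-1}z-qt_u}{z-t_u}
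  \prod_{u\notin J}\frac{qz-q^{-1}t_u}{z-t_u}.
\]
Thus $(q-q^{-1})\gamma$ is the sum of the residues of
$z^{r+s}\psi_k(z)\,dz/z$ at $t_1,\dots,t_N$. By the residue theorem this
sum is $\psi^+_{k,r+s}-\psi^-_{k,r+s}$. This proves (R3), and with it
Theorem~\ref{thm:main}.\qed

\section{Integral structure}\label{sec:int}

\subsection{Divided powers}

Let $\mathbf U_q^\Z(\mathbf L\mathfrak g)$ be the
$\Z[q,q^{-1}]$-subalgebra of $\Ul$ generated by the $q^h$, the
coefficients of the $p_k^\pm(z)$, and the divided powers
$e_{k,r}^d/[d]!$ and $f_{k,r}^d/[d]!$.

\begin{Theorem}[Nakajima]
The homomorphism of Theorem~\ref{thm:main} sends
$\mathbf U_q^\Z(\mathbf L\mathfrak g)$ into the image of $K(Z(\bw))$ in
$\cA$.
\end{Theorem}

\begin{proof}
Only the divided powers need an argument. Fix $k$ and omit it from the
notation for bundles. Let $X$ be the fiber product of the $d$ Hecke
correspondences between $\M(\bv)$ and $\M(\bv+d\alpha_k)$. It classifies
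chains $E^0\subset\dots\subset E^d$ in the fixed bundle $U$, and we put
$L_a=E^a/E^{a-1}$. By Lemma~\ref{lem:main}, $X$ is the bundle
$\varpi\colon X\to\Pa(\bv,\bv+d\alpha_k)$ of complete flags in
$T=E^d/E^0$, and so it is nonsingular. The relative tangent bundle $\cT$
of $\varpi$ has class $\sum_{a'<a}\Hom(L_{a'},L_a)$ and rank
$D=d(d-1)/2$.

When nonsingular subvarieties have a nonsingular scheme-theoretic
intersection, the virtual class is $\Wedge_{-1}$ of the dual of the
excess bundle \cite[5.4.10]{CG}. The class of the excess bundle is the
actual tangent class minus the expected one. By \S\ref{subsec:one}, these
two classes, taken relative to $\M(\bv)$, are
\[
  \sum_a\bigl(\Hom(L_a,Q^a)-q^2\Hom(L_a,E^0)\bigr)
  \quad\text{and}\quad
  \sum_a\bigl(\Hom(L_a,Q^a)-q^2\Hom(L_a,E^{a-1})\bigr).
\]
Their difference is $q^2\cT^*$. Hence $[X]^\vir=\Wedge_{-1}(q^{-2}\cT)$.

Now multiply the $d$ bundles $L_a^r\cE$, or the $d$ bundles $L_a^r\cF$.
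By \eqref{eq:twist}, the result is a line bundle pulled back by $\varpi$
times $\pm\prod_aL_a^{d+1-2a}=\pm\det\cT^*$. For a flag bundle,
$R\varpi_*\Wedge^p\cT^*$ is concentrated in degree $p$, where it is
trivial of rank the number of permutations in $S_d$ of length $p$.
Therefore
\[
  \varpi_*\bigl(\det\cT^*\otimes\Wedge_{-1}(q^{-2}\cT)\bigr)
  =\sum_p(-q^{-2})^p\,\varpi_*\Wedge^{D-p}\cT^*=(-q)^{-D}[d]!.
\]
By the projection formula, each entry of $e_{k,r}^d$ or $f_{k,r}^d$ is
$\pm[d]!$ times the class of a line bundle on a variety
$\Pa(\bv,\bv+d\alpha_k)$.
\end{proof}

\begin{thebibliography}{KMPY}

\bibitem[BT]{BT} T.~M.~Botta and S.~Tamagni,
\emph{Quasimap critical cohomology, Coulomb branches, and quantum
groups}, arXiv:2608.29400.

\bibitem[COZZ]{COZZ} Y.~Cao, A.~Okounkov, Y.~Zhou and Z.~Zhou,
\emph{Shifted quantum groups via critical stable envelopes},
arXiv:2601.01518.

\bibitem[CKL]{CKL} S.~Cautis, J.~Kamnitzer and A.~Licata,
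\emph{Coherent sheaves on quiver varieties and categorification},
arXiv:1104.0352.

\bibitem[CL]{CL} S.~Cautis and A.~Licata,
\emph{Loop realizations of quantum affine algebras}, arXiv:1112.6188.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg,
\emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[GV]{GV} V.~Ginzburg and E.~Vasserot,
\emph{Langlands reciprocity for affine quantum groups of type $A_n$},
Internat. Math. Res. Notices (1993), no.~3, 67--85.

\bibitem[Ja]{Ja} J.~C.~Jantzen,
\emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

\bibitem[KMPY]{KMPY} M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen and
C.~M.~Yung, \emph{Perfect crystals and $q$-deformed Fock spaces},
arXiv:q-alg/9603025.

\bibitem[Lu]{Lu} G.~Lusztig,
\emph{On quiver varieties}, Adv. Math. \textbf{136} (1998), 141--182.

\bibitem[Na1]{Na1} H.~Nakajima,
\emph{Quiver varieties and Kac--Moody algebras},
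Duke Math. J. \textbf{91} (1998), 515--560.

\bibitem[Na2]{Na2} H.~Nakajima,
\emph{Quiver varieties and finite dimensional representations of quantum
affine algebras}, J. Amer. Math. Soc. \textbf{14} (2001), 145--238;
arXiv:math/9912158.

\bibitem[Ne1]{Ne1} A.~Negu\c t,
\emph{Shuffle algebras associated to surfaces}, arXiv:1703.02027.

\bibitem[Ne2]{Ne2} A.~Negu\c t,
\emph{Quantum loop groups and $K$-theoretic stable envelopes},
arXiv:2303.12041.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot,
\emph{Non symmetric quantum loop groups and $K$-theory},
arXiv:2308.01809.

\bibitem[Va]{Va} E.~Vasserot,
\emph{Affine quantum groups and equivariant $K$-theory},
Transform. Groups \textbf{3} (1998), 269--299.

\bibitem[Zh]{Zh} Y.~Zhao,
\emph{Derived blow-ups and birational geometry of nested quiver
varieties}, arXiv:2303.01063.

\end{thebibliography}

\end{document}
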